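\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E\,}
\newcommand{\W}{\mathbf W}
\newcommand{\V}{\mathbf V}
\newcommand{\Y}{\mathbf Y}
\newcommand{\RR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exact constants for convergence of expected spectral distributions to the semi-circular law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the Kolmogorov distance between the expected spectral distribution of a real Wigner matrix and the semi-circular law. G\"otze and Tikhomirov proved that $\Delta_n=O(n^{-1})$ under $4+\eps$ moments. We find the limit of $n\Delta_n$ for i.i.d.\ entries with a finite fourth moment $\mu_4$. It is an explicit function of $\mu_4$, equal to $1/4$ exactly when $\mu_4\le9/2$. Assuming only two moments, we prove a Berry--Esseen inequality with asymptotically best constants. We also find the exact asymptotics of $\Delta_n$ for regularly varying tails of index between $2$ and $4$.
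\end{abstract}

\section{Introduction}
For each $n\ge2$ let $X_{jk}$, $1\le j\le k\le n$, be independent real random variables with $\E X_{jk}=0$ and $\E X_{jk}^2=1$. Their laws may be different and may depend on $n$. Put $X_{kj}=X_{jk}$, and let $\W$ be the matrix with entries $W_{jk}=X_{jk}/\sqrt n$. Write $\mathcal F_n(x)$ for the proportion of its eigenvalues in $(-\infty,x]$, and $G$ for the distribution function with density $g(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. We study
\[
F_n=\E\mathcal F_n,\qquad \Delta_n=\sup_x|F_n(x)-G(x)|.
\]
By monotonicity, the supremum may be restricted to $|x|<2$. G\"otze and Tikhomirov obtained the following bound, after treating eight moments in \cite{GT16}.

\begin{thm}[\cite{GT15}]\label{old}
If $\E|X_{jk}|^{4+\varkappa}\le\mu_{4+\varkappa}$ for some $\varkappa>0$ and all $j,k,n$, then $\Delta_n\le C(\varkappa,\mu_{4+\varkappa})\,n^{-1}$.
\end{thm}

A shorter proof was given in \cite{GNTT}. For bounded fourth moments, \cite{GNT} gives the rate $n^{-1}\log^{12}n$, for $\mathcal F_n$ as well as $F_n$. Our first result replaces the bound of Theorem \ref{old} by an asymptotic equality, under a weaker hypothesis. For $\mu\ge1$ put
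\[
c(\mu)=\frac1{4\pi}\max_{0\le\varphi\le\pi}\big|\pi-\varphi-2\sin\varphi+(\mu-3)\sin2\varphi\big|.
\]

\begin{thm}\label{main}
Assume that the variables $X_{jk}^4$ are uniformly integrable; for instance, let the entries have one fixed law with a finite fourth moment. Let $\mu_4$ be the average of $\E X_{jk}^4$ over $j<k$. Then
\[
\Delta_n=\frac{c(\mu_4)+o(1)}n .
\]
Moreover, $c(\mu)=\frac14$ for $1\le\mu\le\frac92$, and $c(\mu)>\frac14$ for $\mu>\frac92$.
\end{thm}

Thus $\Delta_n\sim1/(4n)$ for random signs, for uniform entries and for Gaussian entries. The next result needs no moment beyond the second. Define
\[
\ell_n=\max_{j,k}\E\min(X_{jk}^4,\,nX_{jk}^2).
\]
Since $\min(x^4,nx^2)\ge2x^2-1$, we have $1\le\ell_n\le n$.

\begin{thm}\label{sharp}
There is a bounded function $\tau$ on $(0,1]$ with $\tau(0+)=0$ such that, for all $n$ and all entry laws,
\begin{equation}\label{BE}
\Delta_n\le\big(1+\tau(\ell_n/n)\big)\,\frac{2\ell_n-1}{4n}.
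\end{equation}
The constants cannot be improved: for every $\mu\ge1$,
\begin{equation}\label{minimax}
\lim_{n\to\infty}\ \sup\big\{n\Delta_n:\ \max_{j,k}\E X_{jk}^4\le\mu\big\}=\frac{2\mu-1}4 .
\end{equation}
If $\ell_n$ is bounded, then also $\liminf n\Delta_n\ge\frac14$.
\end{thm}

\begin{thm}\label{heavy}
Let all entries have the law of a fixed variable $X$ with $\E X^4=\infty$. Then $n\Delta_n\asymp\ell_n\to\infty$. If $\Pr\{|X|>t\}$ is regularly varying with index $-\alpha$, $2<\alpha<4$, then
\[
\Delta_n\sim\frac{n\Pr\{|X|>\sqrt n\}}{2\,|\sin(\pi\alpha/2)|}.
\]
\end{thm}

All three theorems rest on one expansion. Let $s(z)=\int(x-z)^{-1}dG(x)$, extended continuously to the real axis, so that $s(2\cos\theta)=-e^{-i\theta}$ for $0\le\theta\le\pi$. For real $w$, and for $\im z>0$ or $z\in(-2,2)$, put
\[
\xi(w,z)=-\frac1\pi\Big(\arg\big(1-w^2s^2(z)\big)+w^2\im s^2(z)\Big),
\]
with the principal argument. The edge correction is expressed through the Airy function:
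\begin{gather*}
\sigma(t)=\Ai'(-t)^2+t\Ai(-t)^2+\frac12\Ai(-t)\int_{-\infty}^{-t}\Ai(y)\,dy,\\
\mathcal B(t)=\int_t^\infty\Big(\sigma(u)-\frac{\sqrt{u_+}}\pi\Big)du .
\end{gather*}
For $x=2\cos\theta$, $0<\theta<\pi$, let
\[
P_n(x)=\frac{2\theta-\pi+2\sin2\theta+3\sin4\theta}{4\pi}+\sgn(x)\,\mathcal B\big(n^{2/3}(2-|x|)\big).
\]

\begin{thm}\label{expansion}
If $\ell_n/n\to0$, then
\begin{equation}\label{exp}
n\big(F_n(x)-G(x)\big)=P_n(x)+\sum_{j<k}\E\xi(W_{jk},x)+o(\ell_n)
\end{equation}
uniformly on compact subsets of $(-2,2)$. The expansion is uniform on all of $(-2,2)$ if
\begin{equation}\label{noncrit}
\lim_{\eps\to0}\limsup_{n\to\infty}\frac1{\ell_n}\sum_{j<k}\Pr\big\{\big||W_{jk}|-1\big|<\eps\big\}=0 .
\end{equation}
\end{thm}

The value $|W_{jk}|=1$ is the threshold at which one entry pulls eigenvalues out of $[-2,2]$. We do not describe the edge when \eqref{noncrit} fails, but Theorem \ref{sharp} covers that case too. We obtain no rate for the $o(\cdot)$ terms.

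For the earlier history of the problem see \cite{Bai,GT16}. The $1/n$ correction for smooth test functions is classical \cite{KKP,BY}, as is the bulk expansion of the density of the Gaussian orthogonal ensemble (GOE); see \cite{Sh}. The result closest to \eqref{exp} is due to Landon and Sosoe \cite{LS}, who expand the mean of a bulk eigenvalue up to $o(n^{-1})$ when all moments are finite. Their coefficients agree with ours. To determine $\Delta_n$ one needs uniformity up to the edge, and we are not aware of an earlier evaluation of $\lim n\Delta_n$. For sums of independent variables, the counterparts of our results are Esseen's asymptotic constant \cite{Es} and Hall's leading term expansions \cite{Ha}.

We shall deduce Theorem \ref{expansion} from a comparison of smoothed counting functions of truncated matrices. Put $\omega(w)=\min(w^2,w^4)$. For $L\ge1/n$, let $\mathcal W(L)$ be the class of real symmetric $n\times n$ matrices whose entries on and above the diagonal are independent and centered, with
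\[
\E W_{jk}^2=\frac1n\quad(j\ne k),\qquad\E W_{jj}^2\le\frac2n,\qquad\E\omega(W_{jk})\le\frac Ln\quad(\text{all }j,k).
\]
Fix $0<\eps\le\frac12$, write $z=u+iv$, and choose one of two settings:
\begin{align*}
&\text{(I)}&&\cC=\emptyset,&&\mathbb G=\{|u|\le2-\eps,\ 0<v\le1\};\\
&\text{(II)}&&\cC=\{w:||w|-1|<\eps\},&&\mathbb G=\{|u|\le2+v,\ 0<v\le1\}.
\end{align*}
Put
\[
\delta=L^{1/16},\qquad v_0=\max(L^2,\eps/n),\qquad\rho=L^{1/128}+(nv)^{-1/4}.
\]
We count $W_{jk}$ and $W_{kj}$ as one entry, and call it \emph{large} if $|W_{jk}|>\delta$. The matrix $\widehat\W$ is obtained from $\W$ by setting to zero every large entry which is diagonal, or belongs to $\cC$, or shares an index with another large entry. For a symmetric matrix $\mathbf H$ with eigenvalues $\lambda_i$ let
\[
\Phi(\mathbf H)=-\frac1\pi\im\Tr\log(\mathbf H-z)=\sum_i\Big(\frac12-\frac1\pi\arctan\frac{\lambda_i-u}v\Big).
\]
This is the Poisson integral of the eigenvalue counting function. Define $\xi_\cC$ like $\xi$, but with the $\arg$ term omitted for $w\in\cC$, and let
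\[
Q(\W,z)=\sum_{j<k}\E\xi_\cC(W_{jk},z)+\frac{\im s^2(z)}{2\pi}\sum_j\E W_{jj}^2 .
\]

\begin{thm}\label{compare}
There are positive constants $L_0$ and $C$, depending on $\eps$ only, such that for $1/n\le L\le L_0$, $\W,\W'\in\mathcal W(L)$, $z\in\mathbb G$ and $v\ge v_0$,
\[
\big|\E\Phi(\widehat\W)-\E\Phi(\widehat\W')-Q(\W,z)+Q(\W',z)\big|\le CnL\rho .
\]
\end{thm}

The proof uses Lindeberg replacement, as in \cite{Ch,TV}, but keeps the exact spectral shift produced by an entry of any size. The resolvent bounds come from the multiplicative descent of \cite{CMS,GT16,GT15}, and we condition on the large entries as in \cite{Ag,GNT}. Third order terms, usually treated by expanding in unmatched indices (see \cite{SX}), are removed here by two sign changes. The constant $\frac14$ comes from the inequality $\sigma(t)\ge\sqrt t/\pi$ of Lemma \ref{airy}. The one deep result that we quote is the fixed energy universality theorem of \cite{LSY}, stated as Lemma \ref{lsy}.

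\section{Estimation of moments of resolvent entries}
In this section and the next, $1/n\le L\le L_0$ with $L_0$ small, and constants depend on $\eps$ only unless stated otherwise. On the compact set $\overline{\mathbb G}$ the function $s$ does not vanish, and it can be real only at $z=\pm2$, where $s=\mp1$. Hence
\begin{equation}\label{stab}
|1\pm ws(z)|\ge c(1+|w|),\qquad w\notin\cC,\ z\in\overline{\mathbb G}.
\end{equation}
Call a sum $\mathbf A+\mathbf B$ of real symmetric matrices \emph{admissible} if the following hold.
\begin{itemize}
\item $\mathbf B$ is non-random, has zero diagonal and has no entry in $\cC$. Each row has at most one non-zero entry, and at most $n\delta$ rows are non-zero.
\item $\mathbf A$ has independent entries with $|A_{jk}|\le\delta$ and $\Var A_{jk}\le3/n$, and for every $j$
\[
\sum_k|\E A_{jk}|\le3\delta,\qquad\sum_k\Big|\Var A_{jk}-\frac1n\Big|\le\delta .
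\]
\end{itemize}
Put $\RR=(\mathbf A+\mathbf B-z)^{-1}$ and $\mathbf M=(\mathbf B-z-s)^{-1}=s(1+s\mathbf B)^{-1}$. By \eqref{stab}, $\|\mathbf M\|\le C_0$ on $\mathbb G$. We write $\|\cdot\|_p$ for the $L^p$ norm.

\begin{thm}\label{res}
For every $p\ge2$ there are $L_0$ and $C$, depending on $p$ and $\eps$, such that for admissible matrices, $z\in\mathbb G$ and $v\ge v_0$,
\[
\max_{k,l}\|R_{kl}-M_{kl}\|_p\le C\rho .
\]
In particular, the norms $\|R_{kl}\|_p$ are bounded.
\end{thm}

The proof needs two lemmas. The pairs $\{j,k\}$ with $B_{jk}\ne0$, and the remaining single indices, will be called \emph{blocks}. Let $\RR^{(\mathbb J)}$ be the resolvent after deleting the rows and columns in $\mathbb J$. For fixed $u$, let $\Gamma(d,p,v)$ be the maximum of $1$ and all $\|R^{(\mathbb J)}_{kl}(u+iv)\|_p$, where $\mathbb J$ is a union of at most $d$ blocks and $k,l\notin\mathbb J$.

\begin{lem}\label{mono}
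For $K\ge1$ we have $\Gamma(d,p,v)\le2K\,\Gamma(d,p,Kv)$.
\end{lem}
\begin{proof}
For a real vector $e$, the function $f=e^T\RR^{(\mathbb J)}e$ satisfies $|f'|\le\im f/v\le|f|/v$. Thus $|f(u+iv)|\le K|f(u+iKv)|$. Apply this to $e=e_k\pm e_l$ and polarize.
\end{proof}

\begin{lem}\label{step}
Let $p\ge2$, $2d+2\le n\delta$, $z\in\mathbb G$ and $nv\ge1$. Put $\beta=\delta^{1/2}+(nv)^{-1/2}$. If $\mathbb J$ is a union of at most $d$ blocks, then, with $C$ independent of $p$,
\[
\max_{k,l\notin\mathbb J}\|R^{(\mathbb J)}_{kl}-M_{kl}\|_p\le Cp^2\beta^{1/2}\,\Gamma(d+1,2p,v)^2 .
\]
\end{lem}
\begin{proof}
We drop $\mathbb J$ from the notation and put $q=2p$, $\Gamma=\Gamma(d+1,q,v)$, $m=\frac1n\Tr\RR$. For a block $I$ and $l\notin I$, Schur's formula gives
\begin{equation}\label{schur}
\RR_{II}^{-1}=\mathbf B_{II}-z-m-\mathbf Z_I,\qquad
\RR_{Il}=-\RR_{II}\Big(\sum_kA_{jk}R^{(I)}_{kl}\Big)_{j\in I},
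\end{equation}
where the sums run over indices outside $I$, and
\[
(\mathbf Z_I)_{jj'}=\sum_{k,l}A_{jk}R^{(I)}_{kl}A_{j'l}-A_{jj'}-m\,\I\{j=j'\}.
\]
Let $a_{jk}=A_{jk}-\E A_{jk}$, so that $\E|a_{jk}|^q\le3(2\delta)^{q-2}/n$. If $(Y_k)$ is independent of $(a_{jk})_k$, Lemma \ref{ros} and $q\ge4$ give
\begin{equation}\label{lin}
\Big\|\sum_ka_{jk}Y_k\Big\|_q\le Cq\Big\|\Big(\frac1n\sum_k|Y_k|^2\Big)^{1/2}\Big\|_q+Cq\,\delta^{1/2}\max_k\|Y_k\|_q .
\end{equation}
The same holds with $A_{jk}$ in place of $a_{jk}$, because $\sum_k|\E A_{jk}|\le3\delta$. The right side is at most $Cq\max_k\|Y_k\|_q$. Since $\sum_k|R^{(I)}_{kl}|^2=v^{-1}\im R^{(I)}_{ll}$, we obtain
\begin{equation}\label{lin2}
\Big\|\sum_kA_{jk}R^{(I)}_{kl}\Big\|_q+\Big\|\sum_ka_{jk}R^{(I)}_{kl}\Big\|_q\le Cq\beta\Gamma ,
\end{equation}
also when the term $k=l$ is omitted.

We claim that the entries of $\mathbf Z_I$ have $L^q$ norm at most $Cq^2\beta\Gamma$. For $j\ne j'$ the two rows are independent, and we apply \eqref{lin} with the sums in \eqref{lin2} as coefficients. For $j=j'$, the terms containing a mean $\E A_{jk}$ are bounded by \eqref{lin2}. The form $\sum_{k\ne l}a_{jk}R^{(I)}_{kl}a_{jl}$ reduces to the case of independent rows by decoupling (Lemma \ref{ros}). The sum $\sum_k(a_{jk}^2-\E a_{jk}^2)R^{(I)}_{kk}$ has norm at most $Cq\delta\Gamma$, since \eqref{lin} also holds for the variables $(a_{jk}^2-\E a_{jk}^2)/\delta$. Finally, $|A_{jj'}|\le\delta$ and
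\[
\Big\|\sum_k(\E a_{jk}^2)R^{(I)}_{kk}-m\Big\|_q\le\delta\Gamma+\frac2{nv}.
\]
This proves the claim.

For a block $\{j\}$, \eqref{schur} reads $1+(z+m)R_{jj}=-Z_{\{j\}}R_{jj}$. There are at least $n-2n\delta$ such blocks. Summing over them, we find that $T=1+zm+m^2$ satisfies $\|T\|_p\le Cp^2\beta\Gamma^2$.

Put $\Lambda=m-s$, so that $T=\Lambda(m+z+s)$. For $|u|\le2+v$, the argument of $z+2s=\sqrt{z-2}\sqrt{z+2}$ lies in $[\pi/8,7\pi/8]$. Therefore
\[
|m+z+s|\ge\tfrac12\im(z+2s)\ge c|z+2s| .
\]
It follows that $|\Lambda|\le C|m+z+s|$, so $|\Lambda|^2\le C|T|$ and $\|\Lambda\|_q\le Cp\beta^{1/2}\Gamma$. Now apply H\"older's inequality to
\[
\RR_{II}-\mathbf M_{II}=\mathbf M_{II}(\Lambda+\mathbf Z_I)\RR_{II}
\]
and to the second identity in \eqref{schur}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
First let $nv\ge A_0$, where $A_0=A_0(p,\eps)$ is large. Put $K=4^{256}$, and let $i_0$ be the least integer with $K^{i_0}v>1$. Then $i_0\le C\log n$, so $2i_0+2\le n\delta$. We show by downward induction that
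\[
\Gamma(i,2^ip,K^iv)\le C_0+1,\qquad0\le i\le i_0 .
\]
This is trivial for $i=i_0$. If it holds for $i+1$, Lemmas \ref{mono} and \ref{step} give, at the point $u+iK^iv$ and with at most $i$ blocks deleted,
\[
\|R^{(\mathbb J)}_{kl}-M_{kl}\|_{2^ip}\le Cp^24^i\big(\delta^{1/4}+(nv)^{-1/4}K^{-i/4}\big)\le Cp^2\rho .
\]
Here we used $K^i\le L^{-2}=\delta^{-32}$, that is, $4^i\le\delta^{-1/8}$. The right side is at most $1$ if $L_0$ is small and $A_0$ is large. This closes the induction, and the case $i=0$ is the assertion. If $\eps\le nv<A_0$, then $\rho\ge A_0^{-1/4}$, and it suffices to apply Lemma \ref{mono} starting from the height $A_0/n$.
\end{proof}

\section{Proof of Theorem \ref{compare}}
Take $\W$ and $\W'$ independent, and replace the entries one at a time. The step at position $(j,k)$ contributes $\E\phi(W_{jk})-\E\phi(W'_{jk})$, where
\[
\phi(w)=\E\big[\Phi\big((\V+w\bS)^\wedge\big)-\Phi(\widehat\V)\big].
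\]
Here $\V$ is a matrix from $\mathcal W(L)$ with its $(j,k)$ entry set to zero, $\bS=e_je_k^T+e_ke_j^T$ for $j\ne k$, and $\bS=e_je_j^T$ for $j=k$. By interlacing, a change of one entry changes the counting function, and hence $\Phi$, by at most $1$.

Put $\omega_3(w)=\min(w^2,|w|^3)=|w|\,\omega(w)^{1/2}$. Each entry $W$ of a matrix in $\mathcal W(L)$ satisfies
\begin{equation}\label{mom}
\E|W|^r\I\{|W|>\delta\}\le\frac{L^{3/4}}n\quad(r=0,1,2),\qquad\E\omega_3(W)\le\frac{\sqrt{2L}}n .
\end{equation}

\subsection{Conditioning on the large entries}\label{cond}
Let $\mathfrak L$ be generated by the positions and values of the large entries of $\V$, and let $\Omega_0$ be the event that there are at most $nL^{1/2}$ of them. By \eqref{mom} and Chernoff's bound,
\[
\Pr(\Omega_0^c)\le(eL^{1/4})^{nL^{1/2}}\le e^{-\sqrt n}.
\]
Resolvent entries are at most $n/\eps$ in modulus. Thus $\Omega_0^c$ contributes $O(L)$ to each of the expected polynomials in resolvent entries that occur below.

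Write $\widehat\V=\mathbf A+\mathbf B$, where $\mathbf B$ contains the retained large entries. Given $\mathfrak L$, the entries $A$ of $\mathbf A$ are independent. By \eqref{mom}, their conditional moments satisfy
\begin{equation}\label{condmom}
|\E A|+\E|A|^3\le C\sqrt L/n,\qquad\Var A\le3/n .
\end{equation}
On $\Omega_0$ we also have $|\Var A-1/n|\le CL^{3/4}/n$, apart from at most $nL^{1/2}+2$ positions in each row. Hence $\widehat\V$ is conditionally admissible on $\Omega_0$. It remains so if we reverse the signs of some entries of $\mathbf A$, and replace up to two of them by constants in $[-\delta,\delta]$. The same argument applies to $\widehat\W$, and Theorem \ref{res} gives
\begin{equation}\label{mbound}
\Big|\frac1n\E\Tr(\widehat\W-z)^{-1}\Big|\le C,\qquad z\in\mathbb G,\ v\ge v_0 .
\end{equation}

Let $j\ne k$, and let $\mathcal D\in\mathfrak L$ be the event that rows $j$ and $k$ of $\V$ contain no large entry. Then $\Pr(\mathcal D^c)\le2L^{3/4}$. On $\mathcal D$ we have $(\V+w\bS)^\wedge=\widehat\V+w\I\{w\notin\cC\}\bS$. Define
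\[
f(w)=\E\big[\Phi(\widehat\V+w\bS)-\Phi(\widehat\V)\,\big|\,\mathcal D\big],\qquad f_0(w)=-\frac1\pi\arg(1-w^2s^2).
\]

\subsection{Estimation of $f-f_0$}
We show that
\begin{equation}\label{ff0}
|f^{(r)}(w)-f_0^{(r)}(w)|\le C\rho,\quad|f_0^{(r)}(w)|\le C,\qquad w\notin\cC,\ 0\le r\le4 .
\end{equation}
If $\RR(w)$ is the resolvent of $\widehat\V+w\bS$, then for $r\ge1$
\begin{equation}\label{der}
\frac{d^r}{dw^r}\Phi(\widehat\V+w\bS)=\frac{(-1)^r(r-1)!}\pi\im\Tr(\RR(w)\bS)^r .
\end{equation}
Only the $\{j,k\}$ block of $\RR(w)$ enters. On $\mathcal D\cap\Omega_0$ the matrix $\mathbf A+(\mathbf B+w\bS)$ is admissible, and the corresponding block of $\mathbf M$ is that of $s(1+sw\bS)^{-1}$. Substituting this block in \eqref{der} gives $f_0^{(r)}(w)$. So Theorem \ref{res} proves \eqref{ff0} for $r\ge1$.

For $r=0$ we must follow the branch of the argument. Let $e_\pm=(e_j\pm e_k)/\sqrt2$, so that $\bS=e_+e_+^T-e_-e_-^T$. Let $R_{++},R_{+-},R_{--}$ be the entries of the block of $\RR(0)$ in this basis. Two rank one perturbations give
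\[
\Phi(\widehat\V+w\bS)-\Phi(\widehat\V)=-\frac1\pi\big(\arg(1+wR_{++})+\arg(1-w\widetilde R)\big),
\]
where $\widetilde R=R_{--}-wR_{+-}^2/(1+wR_{++})$. The arguments are principal, since $R_{++}$ and $\widetilde R$ are diagonal resolvent entries and lie in the upper half-plane. Replacing both by $s$ gives $f_0(w)$. For two points which are both above or both below the real axis,
\begin{equation}\label{arg}
|\arg a-\arg a'|\le\pi|a-a'|/|a| .
\end{equation}
Let $\eta=|R_{++}-s|+|R_{--}-s|+|R_{+-}|$. If $\eta$ is below a small constant, then $\widetilde R=s+O(\eta)$ by \eqref{stab}. By \eqref{stab} and \eqref{arg}, the increment of $\Phi$ is then $f_0(w)+O(\eta)$. For larger $\eta$ this is trivial, both quantities being bounded by $1$. Since $\E[\eta\,|\,\mathcal D]\le C\rho$, \eqref{ff0} follows.

\subsection{Estimation of $f'''(0)$}
The third derivative at zero satisfies the stronger bound
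\begin{equation}\label{third}
|f'''(0)|\le CL .
\end{equation}
We condition on $\mathfrak L$ and work on $\mathcal D\cap\Omega_0$. Put $\Psi=\Tr(\RR(0)\bS)^3$. Conjugation by the diagonal matrix which reverses the sign of $e_j$ maps $\bS$ to $-\bS$. Hence $\Psi$ changes sign when all $A_{jl}$, $l\notin\{j,k\}$, change sign. The same is true for row $k$. Let $\Pi_j,\Pi_k$ be the laws of these two disjoint families of entries, and $\check\Pi_j,\check\Pi_k$ the reflected laws. After integrating out all other entries, we have
\[
4\,\E\Psi=\iint\Psi\;d(\Pi_j-\check\Pi_j)\,d(\Pi_k-\check\Pi_k).
\]
Telescope both differences of product measures. This gives at most $n^2$ terms of the form
\[
\E\big[H(A,A')-H(-A,A')-H(A,-A')+H(-A,-A')\big],
\]
with $A=A_{jl}$ and $A'=A_{kl'}$. Here $H(x,y)$ is the expectation of $\Psi$ with these two entries fixed at $x,y$, and with some other entries reflected.

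For $a,b\le3$, the derivative $\partial_x^a\partial_y^bH$ is the expectation of a polynomial of degree at most $9$ in boundedly many resolvent entries of an admissible matrix. By Theorem \ref{res} it is bounded on $[-\delta,\delta]^2$. Taylor's formula and \eqref{condmom} give, for any smooth $H_1$,
\[
|\E[H_1(A)-H_1(-A)]|\le\frac{C\sqrt L}n\max_{[-\delta,\delta]}\big(|H_1'|+|H_1'''|\big).
\]
Applying this in each variable bounds every term by $CL/n^2$. This proves \eqref{third}.

\subsection{Estimation of $\phi$}
Define
\[
f_*(w)=f(w)\I\{w\notin\cC\}-f'(0)w-\frac{f''(0)}2w^2-\frac{f'''(0)}6\frac{w^3}{1+w^2}.
\]
The function $f_0$ is even, and $\xi_\cC(w,z)=f_0(w)\I\{w\notin\cC\}-\frac12f_0''(0)w^2$. We use \eqref{ff0} and \eqref{third}, directly for $|w|>\frac12$ and with Taylor's formula for $|w|\le\frac12$. This gives
\begin{equation}\label{fstar}
|f_*(w)-\xi_\cC(w,z)|\le C\rho\,\omega(w),\qquad|f_*(w)|\le C\omega(w),
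\end{equation}
and, in setting (I),
\begin{equation}\label{fstar1}
|f_*'(w)|\le C\min(|w|,|w|^3).
\end{equation}

Consider the contribution of $\mathcal D^c$ to $\phi(w)$. For $|w|\le\delta$ we still have $(\V+w\bS)^\wedge=\widehat\V+w\bS$. By \eqref{der} and Theorem \ref{res}, the contribution is then $b_1w+b_2w^2+O(L^{3/4}|w|^3)$, with $|b_1|+|b_2|\le CL^{3/4}$. For $|w|>\delta$ the two truncated matrices differ in at most two entries, so the contribution is $O(L^{3/4})$. In this range $1+|w|+w^2\le3L^{-1/4}\omega(w)$. Altogether, for some numbers $a_1,a_2$ and all real $w$,
\[
\phi(w)=a_1w+a_2w^2+f_*(w)+O\big(L^{1/2}\omega(w)+L^{3/4}\omega_3(w)\big).
\]
The first two moments of $W_{jk}$ and $W'_{jk}$ agree. By \eqref{mom}, therefore,
\begin{equation}\label{off}
\E\phi(W_{jk})-\E\phi(W'_{jk})=\E f_*(W_{jk})-\E f_*(W'_{jk})+O(L^{5/4}/n).
\end{equation}

Now let $j=k$. For $|w|\le\delta$, \eqref{der} gives $\phi(w)=a_1w+a_2w^2+O(|w|^3)$, with $|a_1|\le C$ and
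\[
a_2=\frac1{2\pi}\im\E R_{jj}(0)^2=\frac{\im s^2}{2\pi}+O(\rho).
\]
Here we used that $M_{jj}=s$ outside an event of probability at most $L^{3/4}$. For $|w|>\delta$ we have $|\phi(w)|\le1$. Thus \eqref{mom} yields
\begin{equation}\label{diag}
\E\phi(W_{jj})-\E\phi(W'_{jj})=a_2\big(\E W_{jj}^2-\E W_{jj}'^{\,2}\big)+O(\sqrt L/n).
\end{equation}
Sum \eqref{off} and \eqref{diag} over all positions, and use \eqref{fstar} and $nL\ge1$. This proves Theorem \ref{compare}. \qed

\medskip
We need one more consequence of these estimates. Let $\Y$ be an independent GOE matrix, with $\E Y_{jk}^2=(1+\I\{j=k\})/n$.

\begin{lem}\label{flow}
In setting (I), suppose that $\W$, $\Y$ and $\W'=\sqrt{1-t}\,\W+\sqrt t\,\Y$ belong to $\mathcal W(L)$, where $0\le t\le1$. Then, for $z\in\mathbb G$ and $v\ge v_0$,
\[
|\E\Phi(\widehat\W)-\E\Phi(\widehat\W')|\le CnL(\sqrt t+L^{1/4}).
\]
\end{lem}
\begin{proof}
Only the marginal laws enter the right side of \eqref{off}, so we may evaluate it with the given coupling. Put $y=|W_{jk}|+|Y_{jk}|$. Both entries are at most $y$ in modulus, and they differ by at most $\sqrt t\,y$. By \eqref{fstar1}, $|f_*(W_{jk})-f_*(W'_{jk})|\le C\sqrt t\,\omega(y)$, and $\E\omega(y)\le CL/n$. The terms \eqref{diag} add up to $O(t+\sqrt L)$.
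\end{proof}

\section{Proof of Theorem \ref{expansion}}
Put $L=300\,\ell_n/n$, and assume $L\le L_0$. Since $\omega(a+b)\le16(\omega(a)+\omega(b))$, all matrices $\sqrt{1-t}\,\W+\sqrt t\,\Y$ belong to $\mathcal W(L)$. Let $N$ be the expected counting function of $\widehat\W$. Counting the deleted entries by means of \eqref{mom}, we get
\begin{equation}\label{trunc}
\sup_x|nF_n(x)-N(x)|\le\sum_{j<k}\Pr\{W_{jk}\in\cC\}+CnL^{3/2}.
\end{equation}
The same bound holds for every matrix in $\mathcal W(L)$. For $\Y$ the sum is exponentially small.

Let $D=N-nG$, and let $D_Y$ be the function $n(F_n-G)$ for the matrix $\Y$. Denote their Poisson integrals by $U$ and $U_Y$, and put $Q_n=Q(\W,\cdot)-Q(\Y,\cdot)$. Theorem \ref{compare} gives
\begin{equation}\label{U}
U(z)=U_Y(z)+Q_n(z)+O(\ell_n\rho),\qquad z\in\mathbb G,\ v\ge v_0 .
\end{equation}
By Lemma \ref{goe}, $D_Y$ and $U_Y$ are bounded. For $z,z'\in\overline{\mathbb G}\setminus\{\pm2\}$ we have
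\begin{equation}\label{Q}
|Q_n(z)|\le C\ell_n,\qquad|Q_n(z)-Q_n(z')|\le C\ell_n|s(z)-s(z')| .
\end{equation}
Indeed, the corresponding bounds for $\xi_\cC$, with $\omega(w)$ in place of $\ell_n$, follow from the power series when $|w|\le\frac12$, and from \eqref{stab} and \eqref{arg} otherwise.

\subsection{Removal of the smoothing}
We use a form of Pleijel's identity \cite{Pl}. The function
\[
h(y)=\I\{y\le0\}-\frac12+\frac1\pi\Big(\arctan y+\frac y{1+y^2}\Big)
\]
satisfies $|h(y)|\le C/(1+y^2)$. Directly from the definition of $U$, for $z=x+iv$,
\begin{equation}\label{pl}
D(x)=U(z)-v\,\partial_vU(z)+\mathfrak T(z),\qquad\mathfrak T(z)=\int h\Big(\frac{\lambda-x}v\Big)dD(\lambda).
\end{equation}
Let $s_n$ be the Stieltjes transform of $N/n$. Then $|\nabla U|=\frac n\pi|s_n-s|$, and so
\begin{equation}\label{T}
|\mathfrak T(z)|\le Cnv\im(s_n+s)\le Cv|\nabla U(z)|+Cnv\im s(z).
\end{equation}
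Together with \eqref{mbound}, this shows that
\begin{equation}\label{crude}
D(x)=U(x+iv)+O(nv),\qquad x+iv\in\mathbb G,\ v\ge v_0 .
\end{equation}
Take setting (II) with $\eps=\frac12$ and $v=v_0$. Then \eqref{trunc}--\eqref{Q} and \eqref{crude} give
\begin{equation}\label{order}
\Delta_n\le C\ell_n/n
\end{equation}
with an absolute constant. For $L>L_0$ this bound is trivial.

\subsection{Estimation of $\mathfrak T$ in the bulk}
\begin{lem}\label{micro}
Let $\ell_n$ be bounded, let $x_n\to x_0\in(-2,2)$, and take $\cC=\emptyset$. Then $\mathfrak T(x_n+iK/n)\to0$ for every fixed $K>0$.
\end{lem}
\begin{proof}
Let $\nu_n$ be the measure with distribution function $y\mapsto N(x_n+y/n)$. By \eqref{mbound}, $\nu_n([-T,T])\le CT$ for $T\ge1$. In view of the decay of $h$, it is enough to prove that $\nu_n\to g(x_0)\,dy$ vaguely.

Put $t=n^{-1/5}$ and $\W'=\sqrt{1-t}\,\W+\sqrt t\,\Y$. We first prove this convergence for the measures $\nu_n'$ belonging to $\W'$. Changing one of the independent vectors $(X_{jk})_{k\ge j}$ changes $\mathcal F_n(x)$ by at most $2/n$. Apply the bounded differences inequality at $n$ quantiles of $G$, and use \eqref{order} and $\E\Tr\W^2=n$. With probability $1-O(n^{-3})$ we obtain
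\[
\sup_x|\mathcal F_n(x)-G(x)|\le n^{-1/3},\qquad\|\W\|\le n^2 .
\]
On this event the Stieltjes transform of $\V=\sqrt{1-t}\,\W-x_n$ satisfies
\begin{equation}\label{reg}
m_\V(z)=s(x_0+z)+o(1)\quad\text{uniformly for }|z|\le11,\ v\ge n^{-1/4}.
\end{equation}
So $\V$ meets the assumptions of Lemma \ref{lsy}.

To identify the number $g_n$ in that lemma, let $0<y\le t$ and $\zeta=iy+tm_t(iy)$. Since $\im\zeta\ge t\im m_\V(\zeta)$, we have
\[
\frac1n\sum_i|\lambda_i(\V)-\zeta|^{-2}\le\frac1t .
\]
Hence $|m_t(iy)|\le t^{-1/2}$ and $|\zeta|\le2\sqrt t$. If $\im\zeta<n^{-1/4}$, then by \eqref{reg} the left side is at least $cn^{1/4}>1/t$, which is impossible. Thus \eqref{reg} applies at $\zeta$, and $g_n\to g(x_0)$.

Lemma \ref{lsy} holds for every sequence of such matrices $\V$, and hence uniformly on our event. The complement contributes mass $O(n^{-2})$, and the truncation error \eqref{trunc} tends to zero. Therefore $\nu'_n\to g(x_0)\,dy$.

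Now fix $\zeta$ with $\im\zeta>0$. In setting (I) the truncation does not depend on $\eps$, so we may take $\eps$ as small as needed. By Lemma \ref{flow}, the harmonic function $\E\Phi(\widehat\W)-\E\Phi(\widehat\W')$ tends to zero uniformly on the disc of radius $\im\zeta/(2n)$ about $x_n+\zeta/n$. Its gradient at the center is therefore $o(n)$, which gives
\[
\int\im\frac1{y-\zeta}\,d(\nu_n-\nu'_n)(y)\to0 .
\]
Both sequences of measures obey the linear growth bound. Thus every vague limit of $\nu_n$ has the same Poisson integral as $g(x_0)\,dy$, and coincides with it.
\end{proof}

\subsection{Conclusion of the proof}
Let $\ell_n/n\to0$, and let $x_n\in(-2,2)$ converge to $x_0$. If $|x_0|<2$, take setting (I) with $\eps<2-|x_0|$. If $|x_0|=2$, take setting (II) with any $\eps$. We claim that
\begin{equation}\label{claim}
D(x_n)=D_Y(x_n)+Q_n(x_n)+o(\ell_n).
\end{equation}
Passing to subsequences, we may assume that $\ell_n\to\infty$ or that $\ell_n$ is bounded.

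In the first case take $v=\max(L^2,\sqrt{\ell_n}/n)$. Then $v\to0$, $\rho\to0$ and $nv=o(\ell_n)$. So \eqref{claim} follows from \eqref{U}, \eqref{Q} and \eqref{crude}.

In the second case fix $K\ge1$ and put $z_n=x_n+iK/n$. By \eqref{U}, \eqref{Q} and Lemma \ref{goe},
\[
U(z)=D_Y(x_n)+Q_n(x_n)+O(K^{-1/4})+o(1)\quad\text{for }|z-z_n|\le\frac K{2n}.
\]
Since $U$ is harmonic, $\frac Kn|\nabla U(z_n)|\le CK^{-1/4}+o(1)$. If $|x_0|=2$, then $\im s(z_n)\to0$, and \eqref{T} gives the same bound for $\mathfrak T(z_n)$. If $|x_0|<2$, then $\mathfrak T(z_n)\to0$ by Lemma \ref{micro}. Insert these estimates in \eqref{pl}, and let first $n$ and then $K$ tend to infinity. This proves \eqref{claim}.

For $x=2\cos\theta$, the power series of the logarithm gives
\begin{equation}\label{taylor}
\Big|\xi(w,x)+\frac{\sin4\theta}{2\pi}w^4\Big|\le Cw^4\min(w^2,1),
\end{equation}
and the same holds for $\xi_\cC$. Applying this to the entries of $\Y$, we get
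\[
Q_n(x)=\sum_{j<k}\E\xi_\cC(W_{jk},x)+\frac{3\sin4\theta+2\sin2\theta}{4\pi}+o(1).
\]
Now \eqref{trunc}, \eqref{claim} and Lemma \ref{goe} yield
\begin{multline}\label{final}
\Big|n\big(F_n(x_n)-G(x_n)\big)-P_n(x_n)-\sum_{j<k}\E\xi_\cC(W_{jk},x_n)\Big|\\
\le\sum_{j<k}\Pr\{W_{jk}\in\cC\}+o(\ell_n).
\end{multline}
Every sequence $x_n$ has a convergent subsequence, and $|\xi_\cC-\xi|\le\I\{w\in\cC\}$. Both assertions of Theorem \ref{expansion} follow, the second by letting $\eps\to0$. \qed

\section{Proofs of Theorems \ref{main}--\ref{heavy}}
Throughout, $x=2\cos\theta$ with $0<\theta<\pi$. We first note that
\begin{equation}\label{xi}
|\xi(w,x)|\le\omega(w).
\end{equation}
For $|w|\le1$ we have $\pi\xi=-\sum_{k\ge2}w^{2k}\sin(2k\theta)/k$. The classical bound $|\sum_{k=1}^m\sin(k\varphi)/k|\le2$ and summation by parts give $\pi|\xi|\le3w^4$. For $|w|>1$ the two terms of
\[
\pi\xi=\arg(1-w^2e^{2i\theta})+w^2\sin2\theta
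\]
have opposite signs, so $|\xi|\le\max(1,w^2/\pi)\le w^2$.

\subsection{Proof of Theorem \ref{main}}
By uniform integrability, $\ell_n$ is bounded and $\max_{j,k}\E X_{jk}^4\min(X_{jk}^2/n,1)\to0$. Hence \eqref{noncrit} holds. By \eqref{exp} and \eqref{taylor}, the function $n(F_n-G)$ differs by $o(1)$, uniformly on $(-2,2)$, from
\begin{equation}\label{profile}
\frac{2\theta-\pi+2\sin2\theta-(\mu_4-3)\sin4\theta}{4\pi}+\sgn(x)\,\mathcal B\big(n^{2/3}(2-|x|)\big).
\end{equation}
Both terms are odd in $x$. The first has maximal modulus $c(\mu_4)$, and it equals $-\frac14$ at $x=2$. The second tends to zero away from $\pm2$, and near $x=2$ it lies in $[0,\frac14]$ by Lemma \ref{airy}. So the supremum of the modulus of \eqref{profile} is $c(\mu_4)+o(1)$.

It remains to study $c(\mu)$. Always $c(\mu)\ge\frac14$, with equality exactly when
\[
0\le\varphi+2\sin\varphi-(\mu-3)\sin2\varphi\le2\pi\quad\text{on }[0,\pi].
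\]
For $\mu>\frac92$ the left inequality fails near $0$. For $3\le\mu\le\frac92$ it follows from $(\mu-3)\sin2\varphi\le3\sin\varphi$. For $1\le\mu<3$ it is obvious on $[0,\pi/2]$, and on $[\pi/2,\pi]$ it follows from $\varphi+2\sin\varphi\ge\pi$. For $|\mu-3|\le2$ the right inequality holds because $\frac{2\pi}3+\sqrt3+2<2\pi$. \qed

\subsection{Proof of Theorem \ref{sharp}}
In view of \eqref{order}, inequality \eqref{BE} follows if we show that
\[
n\Delta_n\le\frac14+\frac{\ell_n-1}2+o(\ell_n)\quad\text{whenever }\ell_n/n\to0 .
\]
Choose $x_n=2\cos\theta_n$ with $n|F_n(x_n)-G(x_n)|=n\Delta_n+o(1)$. Pass to a subsequence along which $x_n$ converges, and $\ell_n$ is bounded or tends to infinity. Fix $\kappa>1$. For small $\eps$ and large $n$,
\[
|\xi_\cC(w,x_n)|+\I\{w\in\cC\}\le\kappa\,\omega(w)\quad\text{for all }w .
\]
Outside $\cC$ this is \eqref{xi}. On $\cC$ it holds because $\omega\ge(1-\eps)^4$ and, in setting (II), $\sin2\theta_n\to0$. If $\ell_n\to\infty$, then \eqref{final} gives $n\Delta_n\le(\kappa/2+o(1))\ell_n$.

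If $\ell_n$ is bounded, put $\alpha_{jk}=\E X_{jk}^4\I\{|X_{jk}|\le n^{1/4}\}$. By Jensen's inequality, $\alpha_{jk}\ge(1-\ell_nn^{-1/2})^2=1-o(1)$. Use \eqref{taylor} for $|X_{jk}|\le n^{1/4}$ and the preceding bound for the remaining values. Uniformly in $j,k$ we get
\begin{align*}
\Big|n^2\E\xi_\cC(W_{jk},x_n)+\frac{\sin4\theta_n}{2\pi}\Big|+n^2\Pr\{W_{jk}\in\cC\}
&\le|\alpha_{jk}-1|+\kappa(\ell_n-\alpha_{jk})+o(1)\\
&\le\kappa(\ell_n-1)+o(1).
\end{align*}
The function $P_n(x)-\sin(4\theta)/(4\pi)$ is \eqref{profile} with $\mu_4=1$, so its modulus is at most $\frac14+o(1)$. Thus \eqref{final} gives $n\Delta_n\le\frac14+\frac\kappa2(\ell_n-1)+o(1)$. Letting $\kappa\downarrow1$ proves \eqref{BE}, and with it the upper bound in \eqref{minimax}.

For the lower bound in \eqref{minimax}, the case $\mu=1$ is contained in Theorem \ref{main}. For $\mu>1$ choose $a>1$ and $0<b<(\mu-1)/a^4$. Let the entries be symmetric, of modulus $a\sqrt n$ with probability $b/n^2$, and otherwise of a constant modulus $1+o(1)$ chosen to make the variance $1$. Their fourth moment tends to $1+ba^4<\mu$. By \eqref{exp}, for fixed $x$,
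\[
n\big(F_n(x)-G(x)\big)\to\frac{2\theta-\pi+2\sin2\theta+2\sin4\theta}{4\pi}+\frac b2\,\xi(a,x).
\]
As $x\uparrow2$, the right side tends to $-\frac14-\frac b2$. Let $a\downarrow1$ and $b\uparrow\mu-1$.

Finally, for $0<\theta<\pi/2$ we have $\xi(w,x)\le C\theta\,\omega(w)$. This follows from the power series if $|w|\le\frac12$, and from $\arg(1-w^2e^{2i\theta})\le0$ otherwise. For bounded $\ell_n$, \eqref{exp} then gives $\limsup n(F_n(x)-G(x))\le-\frac14+C\theta$. Letting $\theta\downarrow0$ proves the last assertion. \qed

\subsection{Proof of Theorem \ref{heavy}}
Here $\ell_n\to\infty$ and $\ell_n/n\to0$, by monotone and dominated convergence. Put $r=w^2$. The coefficients of $\sin2\theta$ and $\sin4\theta$ in the Fourier series of $\pi\xi$ are $0$ and $-r^2/2$ if $r\le1$. If $r>1$, they are $r-2+r^{-1}$ and $-1+\frac12r^{-2}$, because
\[
\arg(1-re^{2i\theta})=2\theta-\pi+\arg(1-r^{-1}e^{-2i\theta}).
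\]
In both cases their difference is at least $\omega(w)/2$. Hence
\[
\int_0^\pi\xi(w,2\cos\theta)(\sin2\theta-\sin4\theta)\,d\theta\ge\frac{\omega(w)}4 .
\]
Integrate \eqref{exp} against $\sin2\theta-\sin4\theta$, which is allowed by \eqref{order}, \eqref{xi} and dominated convergence. We obtain $n\Delta_n\ge c\ell_n$ for large $n$.

Now let the tail be regularly varying. By Karamata's theorem, the finite measures $\omega(w)\Pr\{|X|/\sqrt n\in dw\}/\Pr\{|X|>\sqrt n\}$ converge weakly on $(0,\infty)$ to $\alpha\,\omega(w)w^{-\alpha-1}dw$. In particular, $\ell_n\asymp n^2\Pr\{|X|>\sqrt n\}$, and \eqref{noncrit} holds. The functions $\xi(\cdot,x)/\omega$ are uniformly bounded, and equicontinuous at every positive $w\ne1$. So, uniformly in $x$, and with $\zeta=e^{i(2\theta-\pi)}$,
\begin{align*}
\frac{\E\xi(X/\sqrt n,x)}{\Pr\{|X|>\sqrt n\}}&\to\int_0^\infty w^{-\alpha}\,\partial_w\xi(w,x)\,dw\\
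&=-\frac1\pi\im\int_0^\infty\frac{\zeta^2r^{1-\alpha/2}}{1+\zeta r}\,dr
=\frac{\sin\big(\alpha(\theta-\pi/2)\big)}{\sin(\pi\alpha/2)} .
\end{align*}
The maximal modulus of the numerator is $1$, and Theorem \ref{expansion} completes the proof. \qed

\section{Appendix}
We first state Rosenthal's inequality and the decoupling inequality; for the latter see \cite[Theorem 6.1.1]{Ve}.

\begin{lem}\label{ros}
Let $\zeta_k$ be independent centered random variables, $(\zeta'_k)$ an independent copy, and $c_{kl}$ complex numbers. For $q\ge2$, with an absolute constant $C$,
\begin{gather*}
\Big\|\sum\zeta_k\Big\|_q\le Cq\Big(\sum\E|\zeta_k|^2\Big)^{1/2}+Cq\Big(\sum\E|\zeta_k|^q\Big)^{1/q},\\
\Big\|\sum_{k\ne l}c_{kl}\zeta_k\zeta_l\Big\|_q\le C\Big\|\sum_{k\ne l}c_{kl}\zeta_k\zeta_l'\Big\|_q .
\end{gather*}
\end{lem}

\begin{lem}[Landon, Sosoe and Yau]\label{lsy}
Let $t=n^{-1/5}$. Let $\V=\V_n$ be non-random real symmetric matrices with $\|\V\|\le n^3$, and assume that $m_\V(z)=\frac1n\Tr(\V-z)^{-1}$ satisfies
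\[
0<c\le\im m_\V(u+iv)\le C\quad\text{for }|u|\le n^{-1/20},\ n^{-1/4}\le v\le10 .
\]
Let $m_t(z)$ be the solution of $m_t=m_\V(z+tm_t)$ in the upper half-plane, and put $g_n=\pi^{-1}\im m_t(i0)$. Then, for every smooth compactly supported $f$,
\[
\E\sum_if\big(ng_n\lambda_i(\V+\sqrt t\,\Y)\big)\to\int f(y)\,dy .
\]
\end{lem}
\begin{proof}
This is \cite[Theorem 2.2]{LSY} for the one-point function at energy $0$. That theorem is stated for diagonal $\V$, which is no restriction by orthogonal invariance. It compares the left side with its GOE counterpart, whose limit is $\int f$ by \eqref{dens} below.
\end{proof}

In the next lemma $\arcsin$ is extended by constants outside $[-1,1]$.

\begin{lem}\label{goe}
The integral defining $\mathcal B$ converges absolutely. Uniformly for $|x|\le2+n^{-2/3}$,
\[
D_Y(x)=-\frac1{2\pi}\arcsin\frac x2+\sgn(x)\,\mathcal B\big(n^{2/3}(2-|x|)\big)+o(1).
\]
Consequently $D_Y$ is bounded on $\mathbb R$, uniformly in $n$. For fixed $K$, we have $U_Y(z)-D_Y(x)\to0$ uniformly for $|x|\le2$ and $|z-x|\le K/n$.
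\end{lem}
\begin{proof}
By symmetry let $x\ge0$, and put $y=x\sqrt{n/2}$. Let $\psi_k$ be the orthonormal Hermite functions, $\psi=\psi_{n-1}$ and $q=2n-1-y^2$. In the variable $y$, the GOE level density, of total mass $n$, is (see \cite[Chapter 7]{Me})
\[
\mathcal R=\sum_{k<n}\psi_k^2+\psi\chi_0,\qquad
\chi_0(y)=\sqrt{\frac n8}\int\sgn(y-u)\psi_n(u)\,du+\kappa_n .
\]
Here $\kappa_n=1/\!\int\psi$ for odd $n$, and $\kappa_n=0$ for even $n$. Put $\chi=\chi_0+\psi/2$. The Christoffel--Darboux formula and $\sqrt{2n}\,\psi_n=y\psi-\psi'$ give
\begin{equation}\label{sys}
\mathcal R=\tfrac12(\psi'^2+q\psi^2)+\psi\chi,\qquad\psi''=-q\psi,\qquad\chi'=-\tfrac14q'\psi .
\end{equation}
Where $q>0$, put $b=q'/(4q)$ and $\gamma=(b^2-b')/q$, and introduce a function of Sonin type and a remainder:
\[
\mathcal E=q^{-1/2}(\psi'+b\psi)^2+q^{1/2}(1+\gamma)\psi^2,\qquad\eta=\chi-b\psi'+b'\psi .
\]
Using only \eqref{sys}, one checks that
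\begin{equation}\label{sonin}
\mathcal E'=\gamma'\sqrt q\,\psi^2,\qquad\eta'=b''\psi,\qquad
\mathcal R=\tfrac12\sqrt q\,\mathcal E+\psi\eta-\big(b^2+\tfrac12b'\big)\psi^2 .
\end{equation}

We need the values at $0$. Let
\[
c_m=\binom{2m}m4^{-m}=\frac{1+O(m^{-2})}{\sqrt{\pi(m+1/4)}}.
\]
Then $\psi_{2m}(0)=(-1)^m\pi^{-1/4}\sqrt{c_m}$ and $\psi_{2m-1}'(0)^2=4mc_m/\sqrt\pi$. For either parity of $n$ this gives $\mathcal E(0)=2/\pi+O(n^{-2})$.

For even $n$ we have $\chi(0)=0$. For $n=2m+1$, integrate the relation $\psi_k'=\sqrt{k/2}\,\psi_{k-1}-\sqrt{(k+1)/2}\,\psi_{k+1}$ over $(0,\infty)$. Induction gives
\[
\sqrt{n/2}\int_0^\infty\psi_n=\pi^{-1/4}c_m^{-1/2}\sum_{j=0}^m(-1)^jc_j .
\]
Also $\int\psi=\pi^{1/4}\sqrt{2c_m}$ and $\sum_{j\ge0}(-1)^jc_j=2^{-1/2}$. Hence
\[
\chi(0)=\tfrac12\pi^{-1/4}c_m^{-1/2}\sum_{j\ge m}(-1)^j(c_j-c_{j+1})=O(n^{-5/4}),
\]
since $c_j-c_{j+1}=c_j/(2j+2)$ decreases. In both cases $\eta(0)=O(n^{-5/4})$.

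On $[0,\sqrt{2n-1})$ we have $b,b',b''\le0$ and $b^2+|b'|\le Cn/q^2$, and $\gamma$ is positive and increasing. By \eqref{sonin}, $\mathcal E$ increases and $\mathcal E/(1+\gamma)$ decreases. Therefore
\[
\psi^2\le Cq^{-1/2},\qquad0\le\mathcal E-\mathcal E(0)\le Cnq^{-3},\qquad|\eta|\le Cnq^{-9/4},
\]
and so
\begin{equation}\label{dens}
|\mathcal R-\sqrt q/\pi|\le Cnq^{-5/2}.
\end{equation}

Write $x=2-tn^{-2/3}$, so that $|dy|=2^{-1/2}n^{-1/6}|dt|$. For $t\ge1$ we have $q\ge cn^{1/3}t$. In this range the last bounds give
\[
n^{-1/6}|\mathcal R-\sqrt q/\pi|\le Ct^{-5/2},\qquad n^{-1/4}|\chi|\le Ct^{-3/4}.
\]
By the Plancherel--Rotach asymptotics, $2^{-1/4}n^{1/12}\psi\to\Ai(-t)$ locally uniformly, together with the derivative in $t$ (see \cite[Section 3.7]{AGZ}). The equation for $\chi'$ and the bound on $\chi$ then imply $2^{-1/4}n^{-1/4}\chi\to\frac12\int_{-\infty}^{-t}\Ai$. Thus $2^{-1/2}n^{-1/6}\mathcal R\to\sigma(t)$ locally uniformly. By dominated convergence, $\mathcal B$ is well defined, and
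\[
\int_0^y\Big(\mathcal R-\frac{\sqrt{q_+}}\pi\Big)=\mathcal B(t)+o(1)
\]
uniformly for $-1\le t\le n^{2/3}$. The rest of $D_Y(x)$ is
\[
\frac1\pi\int_0^y\Big(\sqrt{(2n-1-u^2)_+}-\sqrt{(2n-u^2)_+}\Big)du=-\frac1{2\pi}\int_{2n-1}^{2n}\arcsin\frac y{\sqrt a}\,da .
\]
This proves the expansion. Boundedness follows because $|D_Y|$ decreases as $x$ moves away from $[-2,2]$. The last assertion follows because $\mathcal B$ is uniformly continuous on $[-1,\infty)$ and $K/n=o(n^{-2/3})$.
\end{proof}

\begin{lem}\label{airy}
For $t\ge0$ we have $\sigma(t)\ge\sqrt t/\pi$ and $0\le\mathcal B(t)\le\frac14$.
\end{lem}
\begin{proof}
The system \eqref{sys} also holds with $q=-y$, $\psi=\sqrt2\Ai(y)$, $\chi=\frac14\int_{-\infty}^y\psi$ and $\mathcal R=\sigma(-y)$. In this case $\mathcal E\to2/\pi$ and $\eta\to0$ as $y\to-\infty$. With $a(t)=\Ai(-t)$, the identities \eqref{sonin} give, for $t>0$,
\begin{equation}\label{id}
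\sigma(t)-\frac{\sqrt t}\pi=\frac{a(t)^2}{8t^2}+\int_t^\infty\Big(\frac{15}{16}\sqrt t\,u^{-7/2}a(u)^2-a(t)\,u^{-3}a(u)\Big)du .
\end{equation}
Let $t_*$ be the first zero of $a$ in $[t,\infty)$. Since $a''=-ta$, Sturm's comparison theorem shows that the arches of $a$ between successive zeros have decreasing lengths and areas (see \cite{Ma}). By the alternating series test, $a(t)\int_{t_*}^\infty u^{-3}a(u)\,du\le0$. So the part of the integral in \eqref{id} beyond $t_*$ is non-negative.

On $[t,t_*]$, completing the square bounds the integrand below by $-\frac4{15}a(t)^2t^{-1/2}u^{-5/2}$. Hence
\[
\sigma(t)-\frac{\sqrt t}\pi\ge\frac{a(t)^2}{t^2}\Big(\frac18-\frac8{45}\big(1-(t/t_*)^{3/2}\big)\Big).
\]
The first two zeros of $a$ are $2.338\ldots$ and $4.087\ldots$, and the gaps decrease. For $t\ge1.1$ we thus have $t/t_*\ge0.47$. Since $0.47^{3/2}>19/64$, the right side is non-negative.

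For $0\le t\le1.1$ put $J(t)=\int_t^\infty a$. Then
\[
\sigma'=\tfrac12(a^2+a'J),\qquad\sigma''=\tfrac12a\,(a'-tJ),\qquad(a'-tJ)'=-J .
\]
The power series of $\Ai$ and $J(0)=\frac23$ give the following values, with errors below $10^{-5}$:
\[
\begin{array}{c|ccc}
t&a&a'&J\\\hline
0&0.35503&0.25882&0.66667\\
1.1&0.53381&-0.04603&0.14748
\end{array}
\]
On $[0,1.1]$ both $a$ and $J$ are positive. So $\sigma''$ changes sign at most once, from plus to minus, and $\sigma'$ takes its minimum at an endpoint. The table gives $\sigma'\ge0.139$ on this interval, and $\sigma(0)\ge0.185$. The function $0.185+0.139\,t-\sqrt t/\pi$ decreases on $[0,1.1]$ and is positive at $1.1$. This proves the first assertion.

It follows that $\mathcal B$ is non-negative and non-increasing on $[0,\infty)$. Since $D_Y(2)\le0$, Lemma \ref{goe} gives $\mathcal B(0)\le\frac14$.
\end{proof}

\end{document}
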